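\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumerate,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\IS}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\YY}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Lab}{\mathcal L^{\mathrm{ab}}}
\newcommand{\tight}{\mathrm{tight}}
\newcommand{\Ehat}{\widehat{\E}}
\newcommand{\Etight}{\widehat{\E}_{\tight}}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}

\title[Branching systems and tight algebras]
{Branching systems and the tight algebras\\ of separated graphs}
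\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ara, Buss and Dalla Costa: the tame
Leavitt path algebra and the tame $C^*$-algebra of an arbitrary separated graph
$(E,C)$ are the tight algebras of the inverse semigroup $\IS(E,C)$, and they are
partial crossed products by the free group on the edges.

The proof needs neither a normal form for $\IS(E,C)$ nor a description of its
idempotents. Instead, we enlarge any action of $\IS(E,C)$ on a set to one in
which the Cuntz--Krieger relation holds for all classes of edges, including the
infinite ones. The points of such actions give exactly the ultrafilters.
\end{abstract}

\subjclass[2020]{46L55, 20M18, 16S88}
\keywords{Inverse semigroup, separated graph, tight spectrum, branching system}

\maketitle
\tableofcontents

\section{Introduction}

Many algebras defined by generators and relations are spanned by an inverse
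semigroup of partial isometries. Paterson \cite{Paterson} showed how to study
such algebras through \'etale groupoids. Exel \cite{Exel} then found that their
additive relations can often be recovered from the semigroup alone, by passing to
its tight spectrum. In a given example, the difficulty is to prove that the few
additive relations in the presentation imply all the relations required by
tightness.

A separated graph $(E,C)$ is a directed graph in which the edges leaving each
vertex are divided into classes. Its Leavitt path algebra and its $C^*$-algebra
were defined by Ara and Goodearl \cite{AG1,AG2}. Forcing all products of
generators to be partial isometries gives the tame quotients $\Lab_K(E,C)$ and
$\OO(E,C)$. These were written as partial crossed products by Ara and Exel
\cite{AE} for finite bipartite graphs, and by Lolk \cite{Lolk} when all classes
are finite. Ara, Buss and Dalla Costa introduced an inverse semigroup $\IS(E,C)$,
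with semilattice of idempotents $\E$, and proved in \cite[Theorem~6.20]{ABC} that
\begin{align*}
\Lab_K(E,C)&\cong K_\tight[\IS(E,C)]\cong C_K(\Etight)\rtimes\F,\\
\OO(E,C)&\cong C^*_\tight(\IS(E,C))\cong C_0(\Etight)\rtimes\F
\end{align*}
for every separated graph and every commutative unital ring with involution $K$.
Here $\F$ is the free group on the edges. The aim of this paper is to give a
simpler proof of this theorem, in the same generality.

The argument in \cite{ABC} starts from a normal form for $\IS(E,C)$, derived from
the Munn tree description of free inverse categories. Its core is
\cite[Theorem~6.19]{ABC}, which says that the Cuntz--Krieger relations imply
tightness. There a finite cover of an idempotent is first cleared of edges from
infinite classes, then refined by one induction, and finally collapsed by
another. The theorem is quoted in the sequel \cite{ABC2}, and we know of no other
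proof for arbitrary separated graphs.

We work instead with actions of $\IS(E,C)$ on sets, or branching systems. Call
such a system \emph{perfect} if the ranges of the edges in each class, finite or
not, fill the set attached to their source. Two observations replace the normal
form and the analysis of covers.
\begin{enumerate}[(i)]
\item In a perfect system, if an element is undefined at a point, then it is
annihilated by an idempotent defined at that point (Lemma~\ref{lem:orth}). Thus
points of perfect systems give ultrafilters.
\item Every system can be made perfect by adding points and letting one edge of
each class absorb what the class fails to cover (Lemma~\ref{lem:complete}). If
only infinite classes are deficient, the absorbing edges can be chosen so that a
given finite set of words does not notice the change.
\end{enumerate}
Together they show that the tight spectrum is cut out by the Cuntz--Krieger
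relations. The rest is formal. We include it in full, so that the proof uses only
definitions and elementary properties of the objects involved, and no
countability hypothesis.

Several ingredients are borrowed. Branching systems of separated graphs, and
their existence, are due to Gon\c calves and Royer \cite{GR}; perfect systems of
ordinary graphs appear in \cite{Chen}. Choosing an unused edge in an infinite
class is a familiar device for infinite emitters, and is used on trees in the
proof of \cite[Theorem~5.14]{ABC}. For ordinary graphs the characterization of
tight representations is well known; see \cite{CR}. The passage from a graded
inverse semigroup to a partial crossed product follows
\cite{KL,MS,Abadie,BG}. Our contribution is the use of (i) and (ii) to compute
the tight spectrum directly from the presentation.

Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:semigroup} we
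grade $\IS(E,C)$ by $\F$ and prove the two lemmas, and in Section~\ref{sec:tight}
we compute the tight spectrum and the tight groupoid. Section~\ref{sec:algebras}
contains the characterization of tight representations
(Theorem~\ref{thm:tightrep}) and the main result (Theorem~\ref{thm:main}).
Section~\ref{sec:munn} is a complement on which nothing else depends. It recovers
the normal form and the semidirect product decomposition of
\cite[Section~4]{ABC} from the same point of view.

\section{Preliminaries}\label{sec:prelim}

\subsection{Separated graphs and their inverse semigroups}
Let $E=(E^0,E^1,s,r)$ be a directed graph of any cardinality. A \emph{separation}
is a family $C=\bigsqcup_{v\in E^0}C_v$, where $C_v$ is a partition of
$s^{-1}(v)$ into non-empty sets, called \emph{classes}. We fix $(E,C)$ throughout
and write $\F$ for the free group on $E^1$.

A \emph{letter} is a vertex, an edge $e$, or a formal inverse $e^{-1}$, and a
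\emph{word} is a non-empty string of letters. We put $v^{-1}=v$ for vertices.
Following \cite{ABC}, $S=\IS(E,C)$ is the inverse semigroup with zero generated
by $E^0\cup E^1$ subject to
\begin{equation}\label{eq:rel}
vv'=\delta_{v,v'}v,\qquad s(e)e=e=er(e),\qquad
e^{-1}f=\delta_{e,f}\,r(e)\quad(e,f\in X\in C).
\end{equation}
In other words, $S$ is the quotient of the free semigroup with zero on the
letters by these relations, their formal inverses, and the relations
$uu^{-1}u=u$ and $uu^{-1}yy^{-1}=yy^{-1}uu^{-1}$ for all words $u,y$.

We write $\E$ for the semilattice of idempotents, $S^\times=S\setminus\{0\}$, and
$S_1$ for $S$ with an identity adjoined. Recall that $t\le t'$ means
$t=tt^{-1}t'$, or equivalently $t=t't^{-1}t$, and that this order is compatible
with products and inverses \cite{Lawson}.

\subsection{The tame algebras}
Let $K$ be a commutative unital ring with involution. The Leavitt path algebra of
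$(E,C)$ is the $*$-algebra over $K$ generated by self-adjoint elements $v\in E^0$
and elements $e\in E^1$, subject to \eqref{eq:rel} with $e^*$ in place of
$e^{-1}$ and to
\begin{equation}\tag{SCK2}
v=\sum_{e\in X}ee^*\qquad\text{for all finite }X\in C_v,\ v\in E^0.
\end{equation}
Its \emph{tame quotient} $\Lab_K(E,C)$ is obtained by requiring that the elements
$uu^*$, for $u$ a word, commute. The tame $C^*$-algebra $\OO(E,C)$ is universal
for the same generators and relations, so it is the enveloping $C^*$-algebra of
$\Lab_\C(E,C)$.

A \emph{representation} of $S$ in a $*$-algebra is a multiplicative map $\pi$
with $\pi(0)=0$ and $\pi(t^{-1})=\pi(t)^*$. A product $ab$ of partial isometries
is a partial isometry if $a^*a$ commutes with $bb^*$. Hence the words and $0$
form an inverse semigroup in $\Lab_K(E,C)$, and we have a representation
$\rho\colon S\to\Lab_K(E,C)$ whose image spans the algebra. By construction, a
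representation factors through $\rho$ if and only if it satisfies (SCK2).

\subsection{Characters and the tight groupoid}
We refer to \cite{Exel} for the following notions. A \emph{character} is a
non-zero multiplicative map $\chi\colon\E\to\{0,1\}$ with $\chi(0)=0$. The
characters form a locally compact Hausdorff space $\Ehat$ under pointwise
convergence, in which the sets $D_p=\{\chi:\chi(p)=1\}$ are compact and open. An
\emph{ultracharacter} is a character that is maximal in the pointwise order. The
\emph{tight spectrum} $\Etight$ is the closure of the set of ultracharacters.

The semigroup $S$ acts on $\Ehat$ by the homeomorphisms
\[
t\colon D_{t^{-1}t}\to D_{tt^{-1}},\qquad (t\chi)(p)=\chi(t^{-1}pt),
\]
and $\Etight$ is invariant. The \emph{tight groupoid} $\G_\tight(E,C)$ consists
of the germs $[t,\chi]$ with $\chi\in\Etight\cap D_{t^{-1}t}$. Here
$[t,\chi]=[t',\chi]$ when $tp=t'p$ for some $p\in\E$ with $\chi(p)=1$, and
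$[t',t\chi][t,\chi]=[t't,\chi]$. The sets $\{[t,\chi]:\chi\in U\}$, with $U$ open
in $\Etight\cap D_{t^{-1}t}$, form a basis of the topology.

We will see that this groupoid is Hausdorff. For a Hausdorff ample groupoid $\G$,
the Steinberg algebra $A_K(\G)$ is the convolution algebra of locally constant,
compactly supported functions $\G\to K$ \cite{Steinberg}, and $C^*(\G)$ is the
enveloping $C^*$-algebra of $C_c(\G)$. As in \cite{ABC}, the \emph{tight
algebras} are
\[
K_\tight[S]=A_K(\G_\tight(E,C)),\qquad C^*_\tight(S)=C^*(\G_\tight(E,C)).
\]

\subsection{Partial crossed products}\label{sub:crossed}
Let $\Omega$ be a totally disconnected locally compact Hausdorff space. Write
$C_K(\Omega)$ for its locally constant, compactly supported $K$-valued functions.
A \emph{partial action} of $\F$ on $\Omega$ is a family of homeomorphisms
$\theta_g\colon\Omega_{g^{-1}}\to\Omega_g$ between open subsets such that
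$\theta_1=\mathrm{id}_\Omega$, $\theta_{g^{-1}}=\theta_g^{-1}$, and $\theta_{gh}$
extends $\theta_g\theta_h$. The crossed product $C_K(\Omega)\rtimes\F$ is
$\bigoplus_gC_K(\Omega_g)\delta_g$, with
\begin{equation}\label{eq:crossed}
(a\delta_g)(b\delta_h)=a\,(b\circ\theta_{g^{-1}})\,\delta_{gh},\qquad
(a\delta_g)^*=\overline{a\circ\theta_g}\,\delta_{g^{-1}},
\end{equation}
all functions being extended by zero. The same formulas make
$\bigoplus_gC_0(\Omega_g)\delta_g$ a $*$-algebra, whose enveloping $C^*$-algebra
is $C_0(\Omega)\rtimes\F$; see \cite{ExelBook}.

The transformation groupoid $\Omega\rtimes\F$ is the disjoint union
$\bigsqcup_g\Omega_g\times\{g\}$, with product
$(\chi,g)(\theta_{g^{-1}}\chi,h)=(\chi,gh)$. A compactly supported function on it
is a finite sum of functions $a\delta_g$ supported on single pieces, and
convolution and involution are given by \eqref{eq:crossed}. Thus
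\begin{equation}\label{eq:transf}
A_K(\Omega\rtimes\F)=C_K(\Omega)\rtimes\F,\qquad
C_c(\Omega\rtimes\F)=\bigoplus_gC_c(\Omega_g)\delta_g.
\end{equation}

\section{The inverse semigroup and its branching systems}\label{sec:semigroup}

\subsection{The grading}
For $g\in\F$, let $\ul g\in S_1$ be the value of the reduced word of $g$, with
$\ul 1=1$. Every word has an image in $\F$, obtained by deleting its vertices.

\begin{proposition}\label{prop:grading}
The image in $\F$ of a word representing $t\in S^\times$ depends only on $t$.
Denoting it by $\sigma(t)$, we have $\sigma(tt')=\sigma(t)\sigma(t')$ whenever
$tt'\ne0$, and
\[
t\le\ul{\sigma(t)},\qquad \ul g\,\ul h\le\ul{gh}\qquad(t\in S^\times,\ g,h\in\F).
\]
\end{proposition}

\begin{proof}
Two words representing $t$ are joined by a chain of applications of the defining
relations. Since $t\ne0$, no relation with $0$ on one side occurs in the chain,
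and every other relation preserves the image in $\F$. So $\sigma$ is well defined
and multiplicative. A word is reduced by successively deleting vertices and
factors $xx^{-1}$. These are idempotents, so each deletion can only increase the
value of the word in $S_1$. This proves both inequalities.
\end{proof}

\subsection{Branching systems}
The following is a variant of the notion studied in \cite{GR}.

\begin{definition}
A \emph{branching system} is a set $W=\bigsqcup_{v\in E^0}W_v$ with injections
$e\colon W_{r(e)}\to W_{s(e)}$, for $e\in E^1$, such that distinct edges in the
same class have disjoint ranges. The \emph{remainder} of a class $X\in C_v$ is
\[
R_X=W_v\setminus\bigcup_{e\in X}eW_{r(e)}.
\]
The system is \emph{Cuntz--Krieger} if $R_X=\emptyset$ for all finite $X$, and
\emph{perfect} if $R_X=\emptyset$ for all $X$.
\end{definition}

If $v$ acts as the identity of $W_v$, the relations \eqref{eq:rel} hold. So a
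branching system is the same thing as an action of $S$ by partial bijections,
with $0$ acting as the empty map, in which the domains of the vertices cover the
set. Each point $w\in W$ has a character $\chi_w$, given by
\[
\chi_w(p)=1\iff p\text{ is defined at }w.
\]
Since every non-zero idempotent lies below a vertex, $\Ehat=\bigsqcup_vD_v$ is a
branching system. In it, and in each of its invariant subsets, the character of a
point $\chi$ is $\chi$ itself.

The next two lemmas carry the whole proof.

\begin{lemma}\label{lem:orth}
Let $w$ be a point of a perfect branching system. If $t\in S$ is not defined at
$w$, then $tq=0$ for some $q\in\E$ that is defined at $w$.
\end{lemma}

\begin{proof}
Let $w\in W_v$. If $tv=0$, take $q=v$. Otherwise write $t$ as a word and use
induction on its length.

Suppose that $t$ is a letter. A vertex or an edge $x$ with $xv\ne0$ is defined on
all of $W_v$, so $t=e^{-1}$ with $e\in X\in C_v$. As $R_X=\emptyset$, the point
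$w$ is in the range of some $f\in X$, and $f\ne e$ because $e^{-1}$ is not
defined at $w$. Take $q=ff^{-1}$.

Now let $t=t'x$ with $x$ a letter. If $x$ is not defined at $w$, use the
idempotent found for $x$. Otherwise $t'$ is not defined at $xw$, so $t'q'=0$ for
some $q'\in\E$ defined at $xw$. Then $q=x^{-1}q'x$ is defined at $w$, and
$tq=t'q'x=0$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $W$ be a branching system and let $Q\subseteq\E$ be finite. There is a
perfect branching system on a set $W'\supseteq W$ such that, for all $w\in W$,
the character $\chi'_w$ of $w$ in $W'$ has the following properties:
\begin{enumerate}[\upshape(a)]
\item $\chi_w\le\chi'_w$;
\item if $W$ is Cuntz--Krieger, then $\chi_w$ and $\chi'_w$ agree on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the non-zero elements of $Q$ as words, and let $H$ be the finite set of
edges that occur in them with either exponent. Choose an edge $f_X$ in each class
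$X$, with $f_X\notin H$ if $X$ is infinite.

Fix an infinite cardinal $\kappa\ge|W|,|E^1|$ and put $W'_v=W_v\sqcup M_v$, where
the $M_v$ are disjoint new sets of cardinality $\kappa$. For each $X\in C_v$,
partition $M_v\sqcup R_X$ into sets $N_e$, $e\in X$, of cardinality $\kappa$,
with $R_X\subseteq N_{f_X}$. Extend each map $e\in X$ by a bijection
$M_{r(e)}\to N_e$. The ranges of the extended maps $e\in X$ partition $W'_v$, so
$W'$ is a perfect branching system. Every letter, and hence every word, acts on
$W'$ by an extension of its action on $W$. This gives (a).

Suppose that $W$ is Cuntz--Krieger and let $e\in H\cap X$. Either $X$ is finite
and $R_X=\emptyset$, or $X$ is infinite and $e\ne f_X$. In both cases
$N_e\cap W=\emptyset$. So $e$ and $e^{-1}$ act on the points of $W$ exactly as
before, with the same domains in $W$. The same is true of the vertices, and
therefore of the words representing $Q$. This gives (b).
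\end{proof}

\section{The tight spectrum}\label{sec:tight}

Let $\Omega$ be the set of characters $\chi$ such that
\begin{equation}\label{eq:Omega}
\chi(tvt^{-1})=\sum_{e\in X}\chi(tee^{-1}t^{-1})
\qquad(t\in S,\ v\in E^0,\ X\in C_v\text{ finite}).
\end{equation}
The idempotents on the right are pairwise orthogonal, so for any character at
most one summand is non-zero.

\begin{lemma}\label{lem:Omega}
The set $\Omega$ is closed and invariant in $\Ehat$, and it is a Cuntz--Krieger
branching system. It contains the character of every point of every
Cuntz--Krieger branching system.
\end{lemma}

\begin{proof}
Each equation in \eqref{eq:Omega} involves finitely many values of $\chi$, so
$\Omega$ is closed. The equation for $u\chi$ and $t$ is the equation for $\chi$
and $u^{-1}t$, so $\Omega$ is invariant. Taking $t=v$ shows that $R_X=\emptyset$
for finite $X$.

In any branching system, $\chi_w(tqt^{-1})=1$ means that $t^{-1}$ is defined at
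$w$ and $q$ is defined at $t^{-1}w$. If $R_X=\emptyset$, the domains of the
$ee^{-1}$, $e\in X$, partition $W_v$, and \eqref{eq:Omega} follows for $\chi_w$.
\end{proof}

\begin{theorem}\label{thm:spectrum}
The ultracharacters of $\E$ are exactly the characters of points of perfect
branching systems, and $\Etight=\Omega$.
\end{theorem}

\begin{proof}
Let $w$ be a point of a perfect system and let $\chi\ge\chi_w$ be a character. If
$\chi_w(p)=0$, Lemma~\ref{lem:orth} gives $q$ with $pq=0$ and
$\chi(q)=\chi_w(q)=1$, so $\chi(p)=0$. Hence $\chi_w$ is maximal. Conversely,
Lemma~\ref{lem:complete}(a), applied to $W=\Ehat$, shows that every character is
dominated by the character of a point of a perfect system. For an ultracharacter
the two must be equal.

By Lemma~\ref{lem:Omega}, the closed set $\Omega$ now contains all
ultracharacters, so $\Etight\subseteq\Omega$. On the other hand,
Lemma~\ref{lem:complete}(b), applied to $W=\Omega$, shows that each
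$\chi\in\Omega$ agrees with an ultracharacter on any given finite subset of $\E$.
So $\Omega\subseteq\Etight$.
\end{proof}

For $g\in\F$, let $\theta_g\colon\Omega_{g^{-1}}\to\Omega_g$ be the action of
$\ul g$ on $\Omega$. Thus $\Omega_1=\Omega$, and
$\Omega_g=\Omega\cap D_{\ul g\,\ul g^{-1}}$ for $g\ne1$. By
Proposition~\ref{prop:grading}, $\theta$ is a partial action, and
$\theta_{\sigma(t)}$ extends the action of $t$ for every $t\in S^\times$. It is
therefore obtained by gluing the actions of the elements of each degree, and is
the canonical partial action used in \cite{ABC}.

\begin{proposition}\label{prop:groupoid}
The map $[t,\chi]\mapsto(t\chi,\sigma(t))$ is an isomorphism of topological
groupoids $\G_\tight(E,C)\to\Omega\rtimes\F$. In particular, $\G_\tight(E,C)$ is
Hausdorff.
\end{proposition}

\begin{proof}
Non-zero idempotents have degree $1$. If $[t,\chi]=[t',\chi]$, then
$tp=t'p\ne0$ for some $p\in\E$, so $\sigma(t)=\sigma(t')$. Thus the map is well
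defined, and it is clearly multiplicative.

Suppose that $[t,\chi]$ and $[t',\chi']$ have the same image, and put
$g=\sigma(t)=\sigma(t')$. Then $\theta_g\chi=\theta_g\chi'$, so $\chi=\chi'$. The
idempotent $p=t^{-1}t\,t'^{-1}t'$ satisfies $\chi(p)=1$ and $tp=\ul gp=t'p$, so
the germs agree. For surjectivity, $(\theta_g\chi,g)$ is the image of
$[\ul gp,\chi]$ for any $p$ with $\chi(p)=1$. Finally, the basic open sets
$\{[t,\chi]:\chi\in U\}$ are carried to the sets $tU\times\{\sigma(t)\}$, which
form a basis of $\Omega\rtimes\F$.
\end{proof}

\section{The tame algebras as tight algebras}\label{sec:algebras}

We first show that $\Omega$ detects non-zero idempotents in every representation
satisfying (SCK2). Below, $1$ denotes the unit of a unitization.

\begin{lemma}\label{lem:detect}
Let $\pi\colon S\to A$ be a representation satisfying \textup{(SCK2)}, let
$p\in\E$, and let $Z\subseteq\E$ be finite. If
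\[
b=\pi(p)\prod_{z\in Z}(1-\pi(z))\ne0,
\]
then there is $\chi\in\Omega$ with $\chi(p)=1$ and $\chi(z)=0$ for all $z\in Z$.
\end{lemma}

\begin{proof}
Let $R$ be the commutative ring generated by $1$ and $\pi(\E)$. Since $b\ne0$ and
$b(1-b)=0$, the element $1-b$ lies in a maximal ideal $\mathfrak m$ of $R$. For
$q\in\E$, the class of $\pi(q)$ in the field $R/\mathfrak m$ is $0$ or $1$; call
it $\chi(q)$. As $b\equiv1$, we have $\chi(p)=1$ and $\chi(z)=0$ for $z\in Z$. In
particular $\chi$ is a character. Multiplying (SCK2) by $\pi(t)$ on the left and
$\pi(t)^*$ on the right gives \eqref{eq:Omega} in $R/\mathfrak m$. At most one
summand is non-zero, so the equation also holds in $\mathbb Z$.
\end{proof}

A \emph{cover} of $p\in\E$ is a finite set $Z$ of idempotents below $p$ such that
every non-zero $q\le p$ has $zq\ne0$ for some $z\in Z$. As in \cite{ABC}, a
representation $\pi$ is \emph{tight} if $\pi(p)=\bigvee_{z\in Z}\pi(z)$ for every
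such cover, where $a\vee b=a+b-ab$. We obtain \cite[Theorem~6.19]{ABC} at once.

\begin{theorem}\label{thm:tightrep}
A representation of $\IS(E,C)$ in a $*$-algebra over $K$ is tight if and only if
it factors through $\Lab_K(E,C)$.
\end{theorem}

\begin{proof}
Let $X\in C_v$ be finite and $0\ne q\le v$. The indicator function of
$\{p:p\ge q\}$ is a character, so $q$ is defined at a point of $\Ehat$. By
Lemma~\ref{lem:complete}(a), it is defined at a point of a perfect system. That
point lies in the range of some $e\in X$, whence $ee^{-1}q\ne0$. Thus the
orthogonal idempotents $ee^{-1}$, $e\in X$, cover $v$, and tight representations
satisfy (SCK2).

Conversely, let $\pi$ satisfy (SCK2), let $Z$ be a cover of $p$, and suppose that
\[
\pi(p)-\bigvee_{z\in Z}\pi(z)=\pi(p)\prod_{z\in Z}(1-\pi(z))\ne0.
\]
By Lemmas~\ref{lem:detect} and~\ref{lem:complete}(b), there is a point $w$ of a
perfect system at which $p$ is defined and no $z\in Z$ is. Lemma~\ref{lem:orth}
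gives idempotents $q_z$ defined at $w$ with $zq_z=0$. Then $q=p\prod_zq_z$ is
defined at $w$, so $0\ne q\le p$. But $zq=0$ for all $z\in Z$, a contradiction.
\end{proof}

We come to the main result, which is \cite[Theorem~6.20]{ABC}.

\begin{theorem}\label{thm:main}
For every separated graph $(E,C)$ and every commutative unital ring with
involution $K$, there are canonical $*$-isomorphisms
\begin{align*}
\Lab_K(E,C)&\cong K_\tight[\IS(E,C)]=A_K(\G_\tight(E,C))
   \cong C_K(\Etight)\rtimes\F,\\
\OO(E,C)&\cong C^*_\tight(\IS(E,C))=C^*(\G_\tight(E,C))
   \cong C_0(\Etight)\rtimes\F.
\end{align*}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:spectrum}, Proposition~\ref{prop:groupoid} and
\eqref{eq:transf}, we may identify $\Etight$ with $\Omega$ and
$A_K(\G_\tight(E,C))$ with $C_K(\Omega)\rtimes\F$. For $p\in\E$, let
$\hat p\in C_K(\Omega)$ be the function $\chi\mapsto\chi(p)$. Sending $t$ to the
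indicator function of the compact open bisection formed by its germs is a
representation of $S$. In the crossed product it reads
\[
t\longmapsto\widehat{tt^{-1}}\,\delta_{\sigma(t)}\qquad(t\ne0).
\]
It satisfies (SCK2) by \eqref{eq:Omega}, and so induces a $*$-homomorphism
\[
\Phi\colon\Lab_K(E,C)\to C_K(\Omega)\rtimes\F.
\]
Let $\D$ be the span of $\rho(\E)$, and write $\Phi(a)=\hat a\delta_1$ for
$a\in\D$.

\smallskip
\emph{Step 1: the map $a\mapsto\hat a$ is an isomorphism $\D\to C_K(\Omega)$.}
Its image contains the functions $\hat p\prod_{z\in Z}(1-\hat z)$, which are the
indicators of a basis of compact open sets. By inclusion--exclusion it contains
the indicator of every compact open set, so the map is onto.

For injectivity, let $a=\sum_{i=1}^n\lambda_i\rho(p_i)$ satisfy $\hat a=0$. Then
\[
a=\sum_{\emptyset\ne I\subseteq\{1,\dots,n\}}\Big(\sum_{i\in I}\lambda_i\Big)b_I,
\qquad b_I=\prod_{i\in I}\rho(p_i)\prod_{j\notin I}(1-\rho(p_j)).
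\]
If $b_I\ne0$, Lemma~\ref{lem:detect} gives $\chi\in\Omega$ such that
$\chi(p_i)=1$ exactly for $i\in I$. So the coefficient of $b_I$ is
$\hat a(\chi)=0$. Hence $a=0$.

\smallskip
\emph{Step 2: $\Phi$ is bijective.}
Put $\rho(1)=1$ and $\D_g=\D\rho(\ul g\,\ul g^{-1})$. By Step~1, $a\mapsto\hat a$
maps $\D_g$ bijectively onto $C_K(\Omega_g)$. Since
$t=tt^{-1}\ul{\sigma(t)}$ for $t\ne0$, every element of $\Lab_K(E,C)$ is a finite
sum $\sum_ga_g\rho(\ul g)$ with $a_g\in\D_g$. Its image under $\Phi$ is
$\sum_g\hat a_g\delta_g$. So $\Phi$ is onto, and the image vanishes only if all
$a_g$ do. This proves the first line of the theorem.

\smallskip
\emph{Step 3: the $C^*$-algebras.}
By Step~2 and \eqref{eq:transf}, the algebras $\OO(E,C)$, $C^*(\G_\tight(E,C))$
and $C_0(\Omega)\rtimes\F$ are the enveloping $C^*$-algebras of
\[
\bigoplus_gC_\C(\Omega_g)\delta_g\ \subseteq\ \bigoplus_gC_c(\Omega_g)\delta_g
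\ \subseteq\ \bigoplus_gC_0(\Omega_g)\delta_g,
\]
respectively. Let $\pi$ be a $*$-representation of one of these on a Hilbert
space. Then
\[
\|\pi(a\delta_g)\|^2=\|\pi(|a|^2\delta_1)\|\le\|a\|_\infty^2,
\]
because $|a|^2$ belongs to a $C^*$-algebra of functions contained in the summand
of degree $1$. In the three cases this is, respectively, a finite-dimensional
algebra, $C(U)$ for a compact open set $U$, and $C_0(\Omega)$. Now
$C_\C(\Omega_g)$ is uniformly dense in $C_0(\Omega_g)$, and the operations
\eqref{eq:crossed} are continuous on the summands. Hence every representation of
the smallest algebra extends uniquely to each of the other two, and the smallest
algebra is dense in all three enveloping $C^*$-algebras. These therefore
coincide.
\end{proof}

\section{Munn trees}\label{sec:munn}

We close by recovering the structure of $S$ found in
\cite[Theorems~4.5, 4.6 and~4.8]{ABC}. The argument is the classical one of Munn
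\cite{Munn}, with a tree serving as a branching system.

Put $s(e^{-1})=r(e)$ and $r(e^{-1})=s(e)$. A \emph{reduced path} is a vertex or a
composable string of edges and inverse edges with no factor $xx^{-1}$. We use the
same symbol for its value in $S$, and write $\lambda\cdot\gamma$ for
concatenation followed by reduction. Let $\gamma_0$ be the longest prefix of
$\gamma$ that does not end in an inverse edge.

A \emph{tree} is a non-empty, prefix-closed set $T$ of reduced paths with a
common source, its \emph{root}. It is \emph{$C$-compatible} if it never contains
$\gamma$, $\gamma\cdot e$ and $\gamma\cdot f$ for distinct edges $e,f$ in one
class. This says that no geodesic of $T$ reads $e^{-1}f$, which is the condition
in \cite{ABC}. Writing $A^\downarrow$ for the set of prefixes of elements of $A$,
we associate with $T$ the trees
\[
T_0=\{\gamma_0:\gamma\in T\}^\downarrow,\qquad
\overline T=\{\gamma:\gamma_0\in T\}.
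\]
Let $\YY^\times$ be the set of finite $C$-compatible trees with $T=T_0$.

For a finite non-empty set $A$ of reduced paths with a common source, put
$p_A=\prod_{\gamma\in A}\gamma\gamma^{-1}=p_{A^\downarrow}$. The relations
$e^{-1}e=r(e)$ give $\gamma\gamma^{-1}=\gamma_0\gamma_0^{-1}$, so $p_T=p_{T_0}$.
If $\lambda=\lambda'\mu$ and $\gamma=\mu^{-1}\gamma'$ with
$\lambda\cdot\gamma=\lambda'\gamma'$, then commuting $\mu\mu^{-1}$ with
$\lambda'^{-1}\lambda'$ gives the first of the identities
\begin{equation}\label{eq:conj}
\lambda\gamma=\lambda\lambda^{-1}(\lambda\cdot\gamma),\qquad
\lambda p_A\lambda^{-1}=\lambda\lambda^{-1}p_{\lambda\cdot A}.
\end{equation}
The second follows from it whenever $r(\lambda)$ is the source of $A$.

\begin{lemma}\label{lem:trees}
A finite tree $T$ has $p_T\ne0$ if and only if it is $C$-compatible. In that case
$p_T\le\gamma\gamma^{-1}$ if and only if $\gamma\in\overline T$. The map
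$T\mapsto p_T$ is a bijection $\YY^\times\to\E\setminus\{0\}$.
\end{lemma}

\begin{proof}
If $T$ contains $\gamma$, $\gamma\cdot e$ and $\gamma\cdot f$ as above, then
\eqref{eq:conj} gives $p_T\le\gamma ee^{-1}ff^{-1}\gamma^{-1}=0$.

Let $T$ be $C$-compatible. Then so is $\overline T$. Indeed, suppose that
$\overline T$ contains $\gamma$, $\gamma\cdot e$ and $\gamma\cdot f$ as above.
One of the two products involves no cancellation, so it ends in an edge and lies
in $T$. Hence $\gamma\in T$. The other product either ends in an edge or is a
prefix of $\gamma$, so it too lies in $T$, a contradiction. It follows that
\[
W_v=\{\gamma\in\overline T:r(\gamma)=v\},\qquad
e\colon\gamma\mapsto\gamma\cdot e^{-1}
\]
is a branching system. In it, $\gamma\gamma^{-1}$ is defined at the root exactly
when $\gamma\in\overline T$. So $p_T\ne0$, and $p_T\le\gamma\gamma^{-1}$ implies
$\gamma\in\overline T$. The converse follows from
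$\gamma\gamma^{-1}=\gamma_0\gamma_0^{-1}$.

Thus $p_T$ determines $\overline T$, and hence $T_0=(\overline T)_0$. This gives
injectivity. By \eqref{eq:conj} and induction on the length of a word $u$, every
non-zero idempotent $uu^{-1}$ has the form $p_A=p_{(A^\downarrow)_0}$. This gives
surjectivity.
\end{proof}

By Proposition~\ref{prop:grading}, the maps
$\vartheta_g(p)=\ul g\,p\,\ul g^{-1}$, defined for $p\le\ul g^{-1}\ul g$, form a
partial action of $\F$ on $\E$. The \emph{restricted semidirect product}
$\E\rtimes^r\F$ consists of $0$ and the pairs $(p,g)$ with
$0\ne p\le\ul g\,\ul g^{-1}$. Its product is
$(p,g)(q,h)=(\vartheta_g(\vartheta_{g^{-1}}(p)q),gh)$, read as $0$ when the first
entry vanishes.

\begin{theorem}\label{thm:munn}
The semigroup $S$ is strongly $E^*$-unitary: $\sigma(t)=1$ only for idempotent
$t$. The map $t\mapsto(tt^{-1},\sigma(t))$ defines an isomorphism
$S\cong\E\rtimes^r\F$. The non-zero elements of $S$ are exactly the products
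\[
p_T\lambda\qquad(T\in\YY^\times,\ \lambda\in\overline T),
\]
and this expression is unique. If $r(\lambda)=s(\lambda')$ and the tree
$U=(T\cup\lambda\cdot T')^\downarrow$ is $C$-compatible, then
$(p_T\lambda)(p_{T'}\lambda')=p_{U_0}(\lambda\cdot\lambda')$. Otherwise this
product is $0$.
\end{theorem}

\begin{proof}
The identity $t=tt^{-1}\ul{\sigma(t)}$ proves the first assertion, and shows that
the given map has inverse $(p,g)\mapsto p\ul g$. It is multiplicative because the
range idempotent of $p\ul g\,q\ul h$ is
$p\ul g\,q\,\ul g^{-1}=\vartheta_g(\vartheta_{g^{-1}}(p)q)$.

For $t\ne0$, write $tt^{-1}=p_T$ with $T\in\YY^\times$. Let $\lambda$ be the root
of $T$ if $\sigma(t)=1$. Otherwise let $\lambda$ be the reduced word of
$\sigma(t)$, which is a path because its value is non-zero. Then $t=p_T\lambda$,
and $\lambda\in\overline T$ by Lemma~\ref{lem:trees}. Conversely, such a product
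has range idempotent $p_T\ne0$, which determines $T$, and its degree then
determines $\lambda$. The product formula follows from \eqref{eq:conj} and
Lemma~\ref{lem:trees}, since $\lambda\in\lambda\cdot T'$.
\end{proof}

Keeping in $p_T$ only the factors given by the maximal elements of $T$ yields the
Scheiblich normal form of \cite{ABC}.

\end{document}
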